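\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\RP}{\R\mathbf{P}^2}
\newcommand{\Sn}[1]{\mathbf{S}^{#1}}
\newcommand{\G}{\mathrm{PGL}_3(\R)}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\Cb}{\mathcal{C}_\beta}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\title[Flag structures on closed hyperbolic three-manifolds]
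{Hyperbolic surgeries and flag structures on closed hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geometric surgery of Falbel and Mion-Mouton produces closed
hyperbolic three-manifolds locally modelled on the flag space of
$\mathrm{PGL}_3(\mathbb{R})$, the existence of which they left open.
We obtain uniformizable examples in infinitely many commensurability classes,
and prove that a random Schottky flag manifold of large rank is hyperbolic.
We also realize every lattice of $\mathrm{PGL}_3(\mathbb{R})$ as the holonomy
group of a non-uniformizable closed hyperbolic example.
\end{abstract}

\maketitle

\section{Introduction}

Once a locally homogeneous geometry is given in dimension three, one would like to
know which closed manifolds carry it, and the hyperbolic ones are the first test
of its reach. Cut-and-paste methods usually say little about them. The
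connected sum of two conformally flat or spherical CR manifolds inherits a structure
of the same kind, but a non-trivial connected sum is never hyperbolic.

The surgery of \emph{flag structures} introduced by Falbel and Mion-Mouton
\cite{FMM} takes place along surfaces of genus two, and escapes this obstruction.
The purpose of this paper is to study the topology of the manifolds it produces.
We show that their essential tori are controlled by finitely many signs,
and deduce the existence of many closed hyperbolic flag manifolds.

\subsection{Flag structures and hyperbolic three-manifolds}

A \emph{flag} is a pair $x=(p_x,D_x)$ formed by a point and a line of $\RP$ with
$p_x\in D_x$. Flags form a closed three-manifold $\X$, homogeneous under $\G$,
and a \emph{flag manifold} is a three-manifold with a $(\G,\X)$-structure. It is
\emph{Kleinian}, or uniformizable, if it is the quotient of an open subset of $\X$ by a
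subgroup of $\G$ acting freely and properly discontinuously, and
\emph{virtually Kleinian} if one of its coverings is Kleinian. We call it
\emph{hyperbolic} if the underlying manifold admits a complete metric of curvature $-1$.

Closed examples on circle bundles over surfaces come from Anosov representations,
see \cite{Bar,NR} and, for the general theory, \cite{GW,KLP}. Mion-Mouton
\cite{MM} described the \emph{Schottky flag manifolds}, uniformized by free
groups, as gluings. For one generator with positive eigenvalues he identified
them with $\Sigma\times\Sn{1}$, where $\Sigma$ denotes throughout the closed orientable
surface of genus two. Falbel and Thebaldi \cite{FT} found a flag structure on a
cusped hyperbolic manifold. The existence of a \emph{closed} hyperbolic flag
manifold is stated as an open problem in \cite[\S 1.1]{FMM}, and we know of no
solution prior to the one given here.

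\subsection{A hyperbolizing surgery}

The \emph{bouquet} $B(x)$ of a flag $x$ is the set of flags sharing their point or
their line with $x$. It is the union of two circles meeting at $x$. A
\emph{standard bouquet} of a flag manifold is a subset sent onto a bouquet of $\X$ by
a flag embedding of one of its neighbourhoods, and its \emph{exterior} is
the complement of an open tube around it. The main theorem of \cite{FMM} asserts that the exteriors
of any two standard bouquets can be glued into a new flag manifold, called a
\emph{flag surgery} (see subsection \ref{sub-surgery}). Our first result, proved in subsection
\ref{sub-proofA}, provides a flag manifold whose surgeries are hyperbolic
as often as possible.

\begin{theoremintro}\label{thmA}
There exist a Kleinian flag manifold $P$, doubly covered by $\Sigma\times\Sn{1}$, and a standard
bouquet $B_P\subset P$ with the following properties.
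\begin{enumerate}
\item Let $N$ be a closed flag manifold and $B_N\subset N$ a standard bouquet whose
exterior has incompressible boundary. A flag surgery of $P$ and $N$ along $B_P$ and $B_N$ is
hyperbolic if and only if the exterior of $B_N$ is irreducible and atoroidal.
\item Every flag surgery of two copies of $P$ along $B_P$ is hyperbolic.
\end{enumerate}
In particular, closed hyperbolic flag manifolds exist.
\end{theoremintro}

The proof rests on Theorem \ref{thm-blocks}, which describes the complement of finitely many
disjoint bouquets in $\X$. This complement is always irreducible and atoroidal. Moreover, two of the bouquets
cobound a product $\Sigma\times\R$, and no essential annulus joins them if the
other ones fill $\Sigma$. The latter condition is read on the signs of the pairings
between the points and the lines of the flags.

To exclude tori we use a fibration over the circle, inspired by Walsh's proof that great
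circle links are fibered \cite{Walsh}. The idea that removing a filling family of curves
leaves a hyperbolic manifold is familiar for links in Seifert manifolds, see
\cite{CRM} and the references therein. The gluing arguments are classical, and of the kind
used by Myers \cite{Myers}.

\subsection{Hyperbolic Kleinian flag manifolds}

By \cite[Theorem B]{FMM}, surgery preserves the class of Kleinian flag manifolds.
In subsection \ref{sub-proofB} we combine several copies of $P$ and obtain the following.

\begin{theoremintro}\label{thmB}
For every $d\geq2$ there is a hyperbolic Schottky flag manifold $M_d$ of rank $d$, and these can be chosen
so that the systole of $M_d$ tends to zero. Closed hyperbolic three-manifolds with a
Kleinian flag structure thus fall into infinitely many commensurability classes.
\end{theoremintro}

The bound on $d$ is optimal, since Schottky flag manifolds of rank one are covered
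by $\Sigma\times\Sn{1}$. By Agol's virtual fibering theorem \cite{Agol}, Theorem \ref{thmB} also
yields flag structures on mapping tori of pseudo-Anosov diffeomorphisms of closed surfaces.

In large rank, hyperbolicity is in fact the rule. The next result is proved in
subsection \ref{sub-proofC}, from the explicit criterion of Proposition \ref{prop-criterion}.

\begin{theoremintro}\label{thmC}
Choose $2d$ flags $x_1^\pm,\dots,x_d^\pm$ independently, according to the
$\mathrm{SO}(3)$-invariant probability measure of $\X$. With probability $1-O(d^{-1/3})$, every
Schottky flag manifold of rank $d$ whose $i$-th generator has repelling flag $x_i^-$ and attracting
flag $x_i^+$ for all $i$ is hyperbolic.
\end{theoremintro}

\subsection{Hyperbolic examples with prescribed holonomy}

The closed non-Kleinian examples of \cite{FMM} are deformations of the structure of
$\Sigma\times\Sn{1}$, and surgeries of a double covering of $\Sigma\times\Sn{1}$ with a Kleinian flag
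manifold having a loxodromic holonomy element. We construct hyperbolic ones,
and prescribe their holonomy group. Recall that an action is \emph{minimal} if all its orbits are dense.

\begin{theoremintro}\label{thmD}
Let $\Gamma\subset\G$ be a finitely generated subgroup which contains a loxodromic element and
acts minimally on $\X$. There exists a closed hyperbolic flag manifold $M$ whose holonomy group is
$\Gamma$. Its developing map is surjective, and $M$ is not virtually Kleinian.

Moreover, $M$ contains a standard bouquet $B_M$ with the following property.
For any closed flag manifold $N$ and any standard bouquet $B_N\subset N$, every flag
surgery along $B_M$ and $B_N$ has a surjective developing map and is not virtually Kleinian.
It is hyperbolic if the exterior of $B_N$ is irreducible, atoroidal and has incompressible boundary.
\end{theoremintro}

Theorem \ref{thmD} applies to every finitely generated dense subgroup. It also applies to every lattice,
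for instance to $\mathrm{PGL}_3(\Z)$. Indeed lattices act minimally on $\X$ \cite[Lemma 8.5]{Mos}, and contain
loxodromic elements since they are Zariski dense \cite{Pra}.
The proof occupies section \ref{sec-nonKleinian}. It borrows from \cite[\S 4.2]{FMM} the use of a
double covering to which a bouquet lifts, in a construction inspired by Kulkarni and Pinkall \cite{KP}.

\subsection{Further questions}

All our examples have positive first Betti number and contain an incompressible surface of
genus two, up to a finite covering. We do not know whether a non-Haken hyperbolic manifold can carry
a flag structure, nor whether every closed hyperbolic three-manifold has a finite covering which does.

\section{Bouquets, tubes and Schottky flag manifolds}

This section gathers the facts about $\X$ and about three-manifolds on which the proofs rely.
Three-manifolds are smooth and connected. They are also orientable, which is automatic for flag manifolds since $\X$ is
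orientable and $\G$ is connected. Surfaces in them are two-sided and properly embedded.

\subsection{Transverse flags and loxodromic elements}

We represent a flag $x$ by a vector $v_x\in\R^3$ spanning $p_x$ and a linear form $\ell_x$
with kernel $D_x$. With
\[
\Ca(p)=\{x\in\X\mid p_x=p\}\quad\text{and}\quad\Cb(D)=\{x\in\X\mid D_x=D\},
\]
we have $B(x)=\Ca(p_x)\cup\Cb(D_x)$. Two flags $x,y$ are \emph{transverse} if $\ell_x(v_y)\neq0$ and
$\ell_y(v_x)\neq0$, or equivalently if their bouquets are disjoint. The group $\G$ is
transitive on ordered pairs of transverse flags. Our model pair is
\[
x_-=([e_3],[e_2,e_3]),\qquad x_+=([e_1],[e_1,e_2]),
\]
and we set $\Omega=\X\setminus(B(x_-)\cup B(x_+))$.

An element of $\G$ is \emph{loxodromic} if it is conjugate to
$g=\Diag(\lambda_1,\lambda_2,\lambda_3)$ with $|\lambda_1|>|\lambda_2|>|\lambda_3|$. The repelling and attracting flags of this
$g$ are $x_-$ and $x_+$. We use two results of \cite{MM}, in the form recalled in
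\cite[\S\S 2.2--2.3]{FMM}.

\begin{proposition}[Mion-Mouton]\label{prop-MM}
\leavevmode
\begin{enumerate}
\item Let $g$ be as above, $C$ a compact subset of $\X\setminus B(x_-)$ and $U$ a neighbourhood of
$B(x_+)$. Then $g^k(C)\subset U$ for all large $k$.
\item Let $u^t=\Diag(e^t,1,e^{-t})$. The bouquet $B(x_-)$ has a neighbourhood $H_0$
which is a genus two handlebody, such that $(x,t)\mapsto u^t(x)$ is a diffeomorphism from
$\partial H_0\times\R$ to $\Omega$.
\end{enumerate}
\end{proposition}

We identify $\Sigma$ with $\partial H_0$ and $\Omega$ with $\Sigma\times\R$, and denote by
$q\colon\Omega\to\Sigma$ the projection.

\begin{lemma}\label{lem-nonabelian}
A ball or a solid torus embedded in $\X$ contains no bouquet.
\end{lemma}

\begin{proof}
The space $\X$ is the quotient of $\mathrm{SO}(3)$ by its diagonal subgroup, so $\pi_1(\X)$ is the quaternion
group of order eight. The two circles of $B(x)$ are traced by $x$ under the rotations of angles in
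$[0,\pi]$ about the orthogonal axes $p_x$ and $D_x^\perp$. They represent two orthogonal
pure unit quaternions, which do not commute.
\end{proof}

\subsection{Tubes}

We need two results of Waldhausen on $\Sigma\times[0,1]$. First, a connected incompressible surface whose
boundary is empty or lies in $\Sigma\times\{0\}$ is parallel to a subsurface of $\Sigma\times\{0\}$
\cite[Corollary 3.2]{Wal}. Second, an incompressible annulus joining the two boundary components
is isotopic to $c\times[0,1]$ for a simple closed curve $c$ \cite[Lemma 3.4]{Wal}.

\begin{definition}
A \emph{tube} is a compact three-dimensional submanifold $H\subset\X$ with boundary
diffeomorphic to $\Sigma$, such that both $\Int H$ and $\X\setminus H$ contain a bouquet. It is a tube
\emph{around} each bouquet contained in $\Int H$.
\end{definition}

If $H$ is a tube, so is $\X\setminus\Int H$. Every bouquet has arbitrarily small
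tubes around it, namely translates of the $u^{-t}(H_0)$.

\begin{lemma}\label{lem-tubes}
\leavevmode
\begin{enumerate}
\item A tube $H$ around a bouquet $B$ is a handlebody, $H\setminus B$ is diffeomorphic to
$\partial H\times[0,\infty)$, and $\pi_1(B)\to\pi_1(H)$ is onto.
\item If $H$ and $H'$ are disjoint tubes around $B(x_-)$ and $B(x_+)$, there is a diffeomorphism
$\X\setminus\Int(H\cup H')\to\Sigma\times[0,1]$ whose first coordinate is homotopic to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that $B=B(x_-)$ and that $H$ is disjoint from $B(x_+)$. Then $\partial H$ separates the two
ends of $\Omega$, so $q\colon\partial H\to\Sigma$ has degree $\pm1$ and is onto on fundamental groups.
Surface groups being Hopfian, $\partial H$ is incompressible in $\Omega$. By Waldhausen's first result, a compactly
supported isotopy of $\Omega$ sends $\partial H$ to $\Sigma\times\{0\}$, hence $H$ to $H_0$. The claims hold for $H_0$. For
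the last one, note that the flow pushes any loop of $H_0$ based at $x_-$ into a neighbourhood of $B$ which deformation retracts onto $B$.

2. After this isotopy $\partial H=\Sigma\times\{0\}$, and $\partial H'$ is an incompressible surface in some $\Sigma\times[0,t]$.
It is therefore parallel to $\partial H$.
\end{proof}

\begin{lemma}\label{lem-contraction}
Let $\Gamma\subset\G$ be a subgroup which contains a loxodromic element and acts minimally on $\X$. For any tube $T$ and any
open set $U$ containing a bouquet $B(y)$, there is $h\in\Gamma$ with $hT\subset U$. If $\Gamma=\G$, one can moreover require $hT$
to be a tube around $B(y)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ contains a loxodromic element $g$ with repelling and attracting flags $x_-$ and $x_+$. The flags whose bouquet lies in a given
open set form an open set. Hence there are $a,b\in\Gamma$ with $B(ax_-)\subset\X\setminus T$ and $B(bx_+)\subset U$, and
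$h=bg^ka^{-1}$ works for large $k$ by Proposition \ref{prop-MM}. If $\Gamma=\G$, we can also arrange
$B(ax_+)\subset\Int T$ and $bx_+=y$.
\end{proof}

\subsection{Flag surgeries and Schottky flag manifolds}\label{sub-surgery}

Let $B$ be a standard bouquet of a flag manifold $M$, and $\phi$ a flag embedding into $\X$ of a
neighbourhood of $B$. If $H$ is a tube around $\phi(B)$ contained in the image of $\phi$, we call
$M\setminus\phi^{-1}(\Int H)$ the \emph{exterior} of $B$. By Lemma \ref{lem-tubes}, it is a deformation retract of
$M\setminus B$, and shrinking $H$ only adds a collar to it. Its diffeomorphism type thus depends only on $B$.

Given two standard bouquets $B_M\subset M$ and $B_N\subset N$, Lemma \ref{lem-contraction} allows one to choose the embeddings
$\phi_M,\phi_N$ so that the tubes defining the two exteriors are $H$ and $\X\setminus\Int H$. Gluing the
exteriors by $\phi_N^{-1}\circ\phi_M$ gives a flag manifold, because $\phi_M$ and $\phi_N$ combine into a chart near the gluing surface.
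This is the construction of \cite[\S 3.3]{FMM}, and by a \emph{flag surgery of $M$ and $N$ along $B_M$ and $B_N$} we mean any of its
outcomes.

Loxodromic elements $g_1,\dots,g_d$ generate a \emph{Schottky group} if there are pairwise disjoint tubes $H_i^-,H_i^+$
around the bouquets of their repelling and attracting flags, such that $H_i^+=g_i(\X\setminus\Int H_i^-)$. If
these $2d$ flags are pairwise transverse, this holds after replacing the $g_i$ by large powers. By
\cite[Theorem D]{MM}, such a group acts freely, properly and cocompactly on an open subset of $\X$. The quotient is
a \emph{Schottky flag manifold of rank $d$}. It is obtained from $\X\setminus\bigcup_i\Int(H_i^-\cup H_i^+)$ by gluing
$\partial H_i^-$ to $\partial H_i^+$ with $g_i$.

\subsection{A criterion for hyperbolicity}

A three-manifold is \emph{atoroidal} if it contains no incompressible torus. We call a compact three-manifold
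\emph{admissible} if it is irreducible and atoroidal, and its boundary components are incompressible and of genus at least two.
An annulus is \emph{essential} if it is $\pi_1$-injective and not parallel into the boundary. An admissible manifold
with no essential annulus is \emph{simple}.

We use two forms of Thurston's hyperbolization theorem \cite{Thu82,Kap}. A closed atoroidal Haken manifold is hyperbolic or Seifert fibered.
A compact three-manifold with non-empty boundary is simple if and only if it has a
hyperbolic metric with totally geodesic boundary. In particular, finite coverings of simple manifolds with non-empty boundary are simple.
The following lemma is standard, compare \cite{Myers}.

\begin{lemma}\label{lem-gluing}
Let $M$ be a compact three-manifold, cut into admissible pieces by a non-empty, possibly disconnected, closed surface $\Theta\subset\Int M$.
\begin{enumerate}
\item The manifold $M$ is irreducible, and $\Theta$ and $\partial M$ are incompressible. Any incompressible torus or essential annulus of $M$ is isotopic
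to a union of essential annuli of the pieces.
\item Assume that each component of $\Theta$, on at least one of its two sides, meets no essential annulus of the piece lying on
that side. Then $M$ is admissible, and its essential annuli are isotopic to essential annuli of the pieces disjoint from $\Theta$.
If $M$ is closed, it is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Incompressibility follows from van Kampen's theorem, and irreducibility from the innermost disc argument. Isotope the given
torus or annulus $F$ so that it meets $\Theta$ transversally in as few circles as possible. By incompressibility and irreducibility, none of these circles
bounds a disc in $F$ or in $\Theta$. A torus cannot be disjoint from $\Theta$, so in all cases $F$ is a union of incompressible annuli of the pieces.
If one of them were parallel into $\Theta$, pushing the region of parallelism across $\Theta$ would reduce the number of circles. If one were parallel
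into $\partial M$, it would be all of $F$, which would not be essential.

2. A circle of $F\cap\Theta$ would bound essential annuli on both sides. Hence $F\cap\Theta=\varnothing$, which proves the first claim.
If $M$ is closed, it is thus Haken and atoroidal. If it were Seifert fibered, then $\Theta$, which has no torus component, would be isotopic to a
surface transverse to the fibers \cite[\S 1.2]{Hat}. The pieces would be interval bundles, and each of their boundary components would meet an essential annulus.
So $M$ is hyperbolic.
\end{proof}

\section{Hyperbolic surgeries and Kleinian examples}

\subsection{Filling sets and the topology of blocks}

Let $x,y$ be transverse flags, with representatives such that $\ell_x(v_y)>0$ and $\ell_y(v_x)>0$. To a flag $z$ transverse to both we associate the signs
\[
\varepsilon(z)=\sgn\big(\ell_x(v_z)\,\ell_y(v_z)\big),\qquad\eta(z)=\sgn\big(\ell_z(v_x)\,\ell_z(v_y)\big).
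\]
The first records which component of $\RP\setminus(D_x\cup D_y)$ contains $p_z$, and the second is dual to it. They do not depend on the representatives of $z$.
Another choice of representatives of $x$ and $y$ either preserves both functions or reverses both.
We call $z$ \emph{positive} if $\varepsilon(z)=\eta(z)$. This means that the product of the six pairings between $x$, $y$ and $z$ is positive, for arbitrary representatives,
that is, that their triple ratio is positive.

\begin{definition}
A set $Z$ of flags transverse to $x$ and $y$ \emph{fills} the pair $(x,y)$ if each of the functions $\varepsilon$ and $\eta$ takes both
values on $Z$, and $Z$ contains a positive flag.
\end{definition}

The \emph{block} of $n\geq2$ pairwise disjoint tubes $H_1,\dots,H_n$ is the manifold $\X\setminus\bigcup_i\Int H_i$.

\begin{theorem}\label{thm-blocks}
Let $E$ be the block of tubes $H_1,\dots,H_n$ around $B(x_1),\dots,B(x_n)$.
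\begin{enumerate}
\item The manifold $E$ is admissible.
\item Every essential annulus of $E$ joins two distinct boundary components.
\item If $\{x_k\mid k\neq i,j\}$ fills $(x_i,x_j)$, no essential annulus joins $\partial H_i$ to $\partial H_j$.
\end{enumerate}
\end{theorem}

We prove it in subsection \ref{sub-proofblocks}, after two lemmas.

\subsection{Four curves on the genus two surface}

For the pair $(x_-,x_+)$, a flag with $v_z=(v_1,v_2,v_3)$ and $\ell_z=(l_1,l_2,l_3)$ has
$\varepsilon(z)=\sgn(v_1v_3)$ and $\eta(z)=\sgn(l_1l_3)$. For $\varepsilon,\eta\in\{\pm1\}$, put
\[
a_\varepsilon=q\big(\Ca([1:0:\varepsilon])\big),\qquad b_\eta=q\big(\Cb(\ker(1,0,\eta))\big).
\]

\begin{lemma}\label{lem-curves}
\leavevmode
\begin{enumerate}
\item The sets $a_\pm,b_\pm$ are simple closed curves. The curves $a_+$ and $b_-$ meet transversally in one point, so do $a_-$ and $b_+$,
and there is no other intersection. In particular they form a basis of $H_1(\Sigma;\Z)$, and the complement of their union is an open annulus.
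\item If $z$ is transverse to $x_-$ and $x_+$, the images under $q$ of the two circles $\Ca(p_z)$ and $\Cb(D_z)$ are loops freely homotopic to $a_{\varepsilon(z)}$
and $b_{\eta(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The flow $u^t$ acts simply transitively on the arc $\{[1:0:\varepsilon s]\mid s>0\}$, and on the corresponding arc of lines. Hence $q$ embeds the four circles, and
\[
q^{-1}(a_\varepsilon)=\bigcup_{s>0}\Ca([1:0:\varepsilon s]),\qquad
q^{-1}(b_\eta)=\bigcup_{s'>0}\Cb(\ker(1,0,\eta s')).
\]
This shows that $a_+\cap a_-=b_+\cap b_-=\varnothing$. The intersection of the two displayed surfaces is given by $1+\varepsilon\eta ss'=0$. It is empty
if $\varepsilon=\eta$, and is a single orbit of $u^t$ otherwise. It is transverse: the first surface projects into the line $[e_1,e_3]$ of $\RP$, whereas the circles forming the second
project to lines transverse to $[e_1,e_3]$.

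Regular neighbourhoods of $a_+\cup b_-$ and $a_-\cup b_+$ are thus disjoint one-holed tori. Their complement in $\Sigma$ is connected, has two boundary circles and has Euler
characteristic zero. It is an annulus.

2. The circle $\Ca([v])$ lies in $\Omega$ whenever $v_1v_3\neq0$, and $p_z$ is joined to $[1:0:\varepsilon(z)]$ by a path of such points. The
argument for $\Cb(D_z)$ is dual.
\end{proof}

\subsection{A fibration over the circle}

Let $x_i=(p_i,D_i)$, $1\leq i\leq n$, be pairwise transverse flags, and let $O=\X\setminus\bigcup_iB(x_i)$. Consider the map
\[
f\colon\X\setminus\Cb(D_1)\to D_1\simeq\Sn{1},\qquad f(p,D)=D\cap D_1.
\]
Let $\tilde O\to O$ be the pull-back by $f$ of the universal covering $\R\to D_1$.

\begin{lemma}\label{lem-free}
Every compact subset of $\tilde O$ lies in a connected open subset whose fundamental group is free.
\end{lemma}

\begin{proof}
The map $f$ is equivariant under the stabilizer of $D_1$, which is transitive on $D_1$, so it is a fiber bundle. Its fibers are open annuli.
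For $i\geq2$ we have $p_i\notin D_1$, so the circles $\Ca(p_i)$ are disjoint sections of $f$. Removing them leaves a fiber bundle $V\to D_1$, whose
fiber $\Phi$ is an annulus with $n-1$ punctures.

The set $O$ is obtained from $V$ by removing $\Ca(p_1)\setminus\{x_1\}$ and the sets $\Cb(D_i)\setminus\{x_i\}$ for $i\geq2$. These are pairwise disjoint, and each of them is
a line properly embedded in a single fiber, namely the fiber over $p_1$ or over $D_i\cap D_1$. Therefore
\[
\tilde O\simeq(\Phi\times\R)\setminus\bigcup_{k\in\Z}L_k\times\{t_k\},
\]
where $(t_k)$ is increasing and tends to $\pm\infty$ as $k\to\pm\infty$, and $L_k$ is a finite union of disjoint lines properly embedded in $\Phi$.

For $j<k$, let $U_{j,k}$ be the part of $\tilde O$ above the interval $(t_j,t_k)$. We show by induction on $k$ that it is connected with free fundamental group. This is clear
for $U_{j,j+1}=\Phi\times(t_j,t_{j+1})$. The set $L_k\times(t_k,t_{k+1})$ is closed in $U_{j,k+1}$, because $L_k\times\{t_k\}$ has been removed. It is thus a finite union of disjoint, two-sided,
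properly embedded planes. Its complement in $U_{j,k+1}$ is
\[
U_{j,k}\cup\big((\Phi\setminus L_k)\times[t_k,t_{k+1})\big).
\]
Pushing down along the factor $\R$, while staying above $t_{k-1}$, shows that the inclusion of $U_{j,k}$ in this complement is a homotopy equivalence. By van Kampen's theorem,
$\pi_1(U_{j,k+1})$ is the free product of $\pi_1(U_{j,k})$ with one copy of $\Z$ for each plane. This completes the induction, and the $U_{j,k}$ exhaust $\tilde O$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-blocks}}\label{sub-proofblocks}

By Lemma \ref{lem-tubes}, $E$ is a deformation retract of $O$, and for $i\neq j$ the block $E_{ij}\supset E$ of the two tubes $H_i,H_j$ is
diffeomorphic to $\Sigma\times[0,1]$. We use the following observation three times.
\begin{itemize}
\item[$(*)$] A ball or a solid torus of $E_{ij}$ whose boundary misses the other tubes is contained in $E$.
\end{itemize}
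Indeed each other tube is connected, so it lies inside or outside, and Lemma \ref{lem-nonabelian} excludes the first case.

\smallskip
1. The surface $\partial H_i$ is incompressible in $E_{ij}$, hence in $E$. A sphere of $\Int E$ bounds a ball in $E_{12}$, hence in $E$ by $(*)$.

Let $F\subset\Int E$ be a torus. It is compressible in the irreducible manifold $E_{12}$, so it bounds a solid torus of $E_{12}$ or lies in a ball of $E_{12}$.
In the first case $F$ is compressible in $E$ by $(*)$. In the second case $f|_F$ is null-homotopic, since $f$ is defined on all of $E_{12}$, and $F$ lifts to $\tilde O$.
By Lemma \ref{lem-free}, the morphism $\Z^2\simeq\pi_1(F)\to\pi_1(O)\simeq\pi_1(E)$ then factors through a free group. It is not injective, and $F$ is again compressible.

\smallskip
2. Let $A\subset E$ be an incompressible annulus with $\partial A\subset\partial H_i$. Its boundary curves are essential in $\partial H_i$, so $A$ is incompressible in $E_{ij}$.
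By Waldhausen's first result, it is parallel in $E_{ij}$ to an annulus of $\partial H_i$. The region of parallelism is a solid torus, and lies in $E$ by $(*)$. So $A$ is not essential.

\smallskip
3. We may assume $(x_i,x_j)=(x_-,x_+)$. Suppose that an essential annulus $A$ of $E$ joins $\partial H_i$ to $\partial H_j$. By Waldhausen's second result, we can choose the identification $E_{ij}\simeq\Sigma\times[0,1]$ of
Lemma \ref{lem-tubes} so that $A=c\times[0,1]$, with $c$ an essential simple closed curve. For $k\neq i,j$, the bouquet $B(x_k)$ is connected and disjoint from $A$. By Lemma \ref{lem-curves}, it follows that
\begin{equation}\label{eq-sameside}
a_{\varepsilon(x_k)}\text{ and }b_{\eta(x_k)}\text{ are homotopic into the same component of }\Sigma\setminus c.
\end{equation}

Since $\varepsilon$ and $\eta$ take both values, $c$ has zero geometric intersection number with each of the four curves $a_\pm,b_\pm$. Replace all five curves by their geodesic
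representatives for a hyperbolic metric. This preserves the intersection pattern of Lemma \ref{lem-curves}. Each of the four curves crosses another one, so $c$ is none of them, and is disjoint from all of them.
It is thus the core of the complementary annulus. Hence $c$ cuts $\Sigma$ into two one-holed tori, whose homology groups are spanned by $\{a_+,b_-\}$ and by $\{a_-,b_+\}$.
Neither subgroup contains both $a_\varepsilon$ and $b_\varepsilon$, for either value of $\varepsilon$. This contradicts \eqref{eq-sameside} for a positive flag $x_k$. \qed

\subsection{Proof of Theorem \ref{thmA}}\label{sub-proofA}

A single flag never fills $(x_-,x_+)$. However a positive flag and its image under a diagonal matrix do, if this matrix reverses both $\varepsilon$ and $\eta$. We therefore call a
loxodromic element \emph{twisted} if its eigenvalues of largest and smallest modulus have opposite signs.

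Let $g=\Diag(\lambda_1,\lambda_2,\lambda_3)$ be twisted, with $|\lambda_1|>|\lambda_2|>|\lambda_3|$ and $\lambda_1>0>\lambda_3$. Let $z$ be the flag given by
\[
v_z=(1,1,1),\qquad\ell_z=(1,-2,1).
\]
Choose disjoint tubes $H^-$ and $K$ around $B(x_-)$ and $B(z)$, both disjoint from $B(x_+)$. After replacing $g$ by a large odd power, we have
$|\lambda_1|>3|\lambda_2|>9|\lambda_3|$, and the tube $H^+=g(\X\setminus\Int H^-)$ is disjoint from $H^-\cup K$.

Let $P$ be the Schottky flag manifold defined by $g$, and $B_P$ the image of $B(z)$ in $P$. Since $g^2$ has positive eigenvalues, $P$ is doubly covered by $\Sigma\times\Sn{1}$ \cite[Theorem D]{MM}.
Let $Y$ be the block of $H^-,H^+,K$. The exterior $Q$ of $B_P$ is obtained from $Y$ by gluing $\partial H^-$ to $\partial H^+$ with $g$.

\begin{proposition}\label{prop-Q}
The manifold $Q$ is simple.
\end{proposition}

\begin{proof}
The union $Y_2=Y\cup gY$ is the block of the tubes $H^-,K,gK,gH^+$, which are tubes around the bouquets of
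\[
(y_1,y_2,y_3,y_4)=(x_-,z,gz,x_+).
\]
We represent $gz$ by the vector $(\lambda_1,\lambda_2,\lambda_3)$ and the form $(-\lambda_1^{-1},2\lambda_2^{-1},-\lambda_3^{-1})$. The matrix of the pairings $m_{ij}=\ell_{y_i}(v_{y_j})$ is
\[
\begin{pmatrix}
0&1&\lambda_1&1\\
1&0&\lambda_1-2\lambda_2+\lambda_3&1\\
-\lambda_3^{-1}&-\lambda_1^{-1}+2\lambda_2^{-1}-\lambda_3^{-1}&0&-\lambda_1^{-1}\\
1&1&\lambda_3&0
\end{pmatrix}.
\]
Its off-diagonal entries are positive, except for $m_{34}$ and $m_{43}$ which are negative. The signs being symmetric, all triples are positive. Let $\{i,k\}=\{1,2\}$ and $\{j,l\}=\{3,4\}$. Then
\[
m_{ik}m_{jk}>0>m_{il}m_{jl}\quad\text{and}\quad m_{ki}m_{kj}>0>m_{li}m_{lj},
\]
so $\{y_k,y_l\}$ fills $(y_i,y_j)$. By Theorem \ref{thm-blocks}, no essential annulus of $Y_2$ joins $\partial H^-\cup\partial K$ to $g(\partial K\cup\partial H^+)$.

Let $\Theta$ be the image of $\partial H^\pm$ in $Q$. By Theorem \ref{thm-blocks} and Lemma \ref{lem-gluing}, $Q$ is irreducible with incompressible boundary. Moreover, an incompressible torus or essential annulus $F$ of $Q$ can be isotoped to a
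union of essential annuli of $Y$, each joining two distinct boundary components. In particular $F$ meets $\Theta$.

A circle of $F\cap\Theta$ corresponds to two curves $c\subset\partial H^-$ and $gc\subset\partial H^+$, which are boundary components of annuli $A^-$ and $A^+$ of this decomposition (possibly equal).
The other end of $A^+$ lies in $\partial H^-\cup\partial K$, and the other end of $A^-$ lies in $\partial K\cup\partial H^+$. Hence $A^+\cup gA^-$ is an annulus of $Y_2$ joining $\partial H^-\cup\partial K$ to
$g(\partial K\cup\partial H^+)$. It is essential, because its boundary curves are essential curves of distinct components of the incompressible surface $\partial Y_2$. This contradiction shows that $F$ does not exist.
\end{proof}

We can now prove Theorem \ref{thmA}. A flag surgery $S$ of $P$ and $N$ is the union of a copy of $Q$ and of the exterior $E_N$ of $B_N$. If $E_N$ is admissible, $S$ is hyperbolic by Proposition \ref{prop-Q} and
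Lemma \ref{lem-gluing}. This applies to $E_N=Q$, which gives the second claim.

Conversely, assume that $S$ is hyperbolic and that $\partial E_N$ is incompressible in $E_N$. Then $\pi_1(E_N)$ embeds in $\pi_1(S)$, so $E_N$ is atoroidal. A sphere of $\Int E_N$ bounds a ball of $S$. This ball cannot contain the
incompressible surface $\partial E_N$, so it lies in $E_N$, which is thus irreducible. \qed

\subsection{Infinitely many commensurability classes}\label{sub-proofB}

We keep the previous notation and put $T=\X\setminus\Int K$, so that $Y=T\setminus\Int(H^-\cup H^+)$ and $\partial Q=\partial T$. A copy of $Q$ can thus be glued, by $h$, in place of any tube of the form $hT$ with $h\in\G$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $x_1,\dots,x_d$ be distinct flags, each formed by a point of a fixed conic and its tangent line. They are pairwise transverse. By Lemma \ref{lem-contraction}, there are pairwise disjoint tubes $T_i=h_iT$ around the $B(x_i)$.
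The elements $h_igh_i^{-1}$, with the tubes $h_iH^\pm\subset T_i$, define a Schottky flag manifold $M_d$ of rank $d$. It is the union of the block $E$ of $T_1,\dots,T_d$ and of $d$ copies of $Q$, glued along the surfaces $\Sigma_i=\partial T_i$. By Theorem \ref{thm-blocks},
Proposition \ref{prop-Q} and Lemma \ref{lem-gluing}, it is hyperbolic.

For $d\geq3$, the subgroups $\pi_1(\Sigma_i)$ are pairwise non-conjugate in $\pi_1(M_d)$. Otherwise two of the disjoint incompressible surfaces $\Sigma_i$ would be homotopic, and would cobound a product $\Sigma\times[0,1]$ \cite[Proposition 5.4]{Wal}.
But the region they cobound contains a copy of $Q$, hence a non-separating closed surface, whereas $\Sigma\times[0,1]$ embeds in $\R^3$.

Let $p$ be a point of the open disc bounded by the conic. The circle $\Ca(p)$ misses all the $B(x_i)$, and its free homotopy class in their complement does not depend on $p$. This defines a free homotopy class $c$ of $E$.
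For $p$ close to $p_{x_i}$ the circle lies in $T_i\setminus B(x_i)$, so $c$ is represented by a loop of $\Sigma_i$. By Lemmas \ref{lem-tubes} and \ref{lem-curves} applied to a pair $(x_i,x_j)$, this loop is homotopic in $\Sigma_i$ to an
essential simple closed curve $c_i$. Fix a point $o$ on the closed geodesic of $M_d$ in the class $c$.

Assume that the systole of $M_d$ is at least $r>0$. We bound $d$ in terms of $r$, by Thurston's argument for the finiteness of surface subgroups \cite[\S 8.8]{Thu79}.
The inclusion of $\Sigma_i$ is homotopic to a pleated surface sending $c_i$ onto this geodesic \cite[\S I.5]{CEG}. This is a $\pi_1$-injective map whose image contains $o$, and which is $1$-Lipschitz for some hyperbolic metric on $\Sigma_i$.
That metric has area $4\pi$ and systole at least $r$, so its diameter is at most some $\Delta=\Delta(r)$. A conjugate of $\pi_1(\Sigma_i)$ is therefore generated by loops at $o$ of length at most $2\Delta$.

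The number of elements of $\pi_1(M_d,o)$ represented by such loops is at most the ratio $n(r)$ of the volumes of the balls of radii $2\Delta+r/2$ and $r/2$ in $\mathbf{H}^3$. Our $d$ non-conjugate subgroups are generated by subsets
of this finite set, so $d\leq2^{n(r)}$. Hence the systole of $M_d$ tends to zero.

Finally, the systole is bounded below on each commensurability class of closed hyperbolic three-manifolds. In a non-arithmetic class, all manifolds cover a single closed orbifold by Margulis' theorem. In an arithmetic class,
the traces $\tr(\gamma^2)$ are integers of a fixed number field, and their images under all embeddings other than the identity and complex conjugation lie in $[-2,2]$. Only finitely many of them have bounded modulus, so only finitely many lengths below a given bound occur.
See \cite[Chapters 8 and 10]{MR} for both facts.
\end{proof}

\subsection{Random Schottky flag manifolds}\label{sub-proofC}

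Let $Z$ be a finite set of pairwise transverse flags. We call $x\in Z$ \emph{exposed} if, for some $y\in Z\setminus\{x\}$, the set $Z\setminus\{x,y\}$ does not fill $(x,y)$.

\begin{proposition}\label{prop-criterion}
Let $M$ be a Schottky flag manifold, and $Z=\{x_1^\pm,\dots,x_d^\pm\}$ the set of repelling and attracting flags of its generators. If for each $i$ at most one of $x_i^-,x_i^+$ is exposed, then $M$ is hyperbolic.
\end{proposition}

\begin{proof}
Cutting $M$ along the images of the $\partial H_i^\pm$ gives the block of the $H_i^\pm$. By Theorem \ref{thm-blocks} it is admissible, and the boundary component corresponding to a non-exposed flag meets no
essential annulus. Lemma \ref{lem-gluing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The $n=2d\geq4$ flags are almost surely pairwise transverse. Fix two transverse flags $x,y$. For the round metric of $\RP$, let $\theta\in(0,\pi/2]$ be the angle between $D_x$ and $D_y$, and $\theta'\in(0,\pi/2]$ the distance between $p_x$ and $p_y$.
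Let $z$ be a random flag. The components of $\RP\setminus(D_x\cup D_y)$ have measures $\theta/\pi$ and $1-\theta/\pi$, so each value of $\varepsilon(z)$ has probability at least $\theta/\pi$. Dually, each value of $\eta(z)$ has probability at least $\theta'/\pi$.

Given $p_z$, the sign $\varepsilon(z)$ is fixed and $D_z$ is uniform in the pencil through $p_z$. The sign $\eta(z)$ changes when $D_z$ crosses $p_x$ or $p_y$. Thus $z$ is positive with conditional probability at least $(\sin\psi)/\pi$,
where $\psi$ is the angle at $p_z$ of a spherical triangle with vertices above $p_x,p_y,p_z$. The law of sines gives $\sin\psi\geq\sin\theta'\sin\omega$, where the angle $\omega$ at $p_x$ is uniform in $[0,\pi]$. Hence $z$ is positive with probability at least
\[
\frac{2}{\pi^2}\sin\theta'\geq\frac{4\theta'}{\pi^3}\geq\frac{\theta'}{8}.
\]

A set fails to fill $(x,y)$ only if it avoids one of these five events. For independent random $x$ and $y$, each of $\theta,\theta'$ has density $\sin t\leq t$ on $(0,\pi/2]$. The probability that the other $n-2$ flags do not fill a given pair is therefore at most
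\[
5\int_0^\infty e^{-(n-2)t/8}\,t\,dt=\frac{320}{(n-2)^2}.
\]
The number $k$ of exposed flags thus has expectation at most $320\,n(n-1)/(n-2)^2\leq960$, and $k>d^{1/3}$ has probability at most $960\,d^{-1/3}$.

The distribution of the flags is invariant under permutations. Given $k$, the set of indices of exposed flags is hence uniform among subsets of cardinality $k$. If $k\leq d^{1/3}$, it contains the indices of some pair $\{x_i^-,x_i^+\}$ with probability at most
$d(k/n)^2\leq d^{-1/3}/4$. We conclude by Proposition \ref{prop-criterion}.
\end{proof}

\section{Non-Kleinian hyperbolic flag manifolds}\label{sec-nonKleinian}

In this section $\Gamma$ satisfies the assumptions of Theorem \ref{thmD}. We first find a twisted element in $\Gamma$. From it we build a simple flag manifold
with two boundary components developing onto the same surface of $\X$. Used as a handle, it will add an arbitrary generator to the holonomy group.
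We identify $\G$ with $\mathrm{SL}_3(\R)$, which acts on rays of vectors and of linear forms.

\subsection{Twisted elements}

\begin{lemma}\label{lem-twisted}
The group $\Gamma$ contains a twisted loxodromic element.
\end{lemma}

\begin{proof}
The pairs of rays $(\R_+v,\R_+\ell)$ with $\ell(v)=0$ form a connected four-sheeted Galois covering $\hat\X\simeq\mathrm{SO}(3)$ of $\X$, whose deck transformations commute with $\Gamma$. A minimal non-empty closed $\Gamma$-invariant subset of $\hat\X$ projects onto $\X$. Its four
translates by the deck group thus cover $\hat\X$, and any two of them are equal or disjoint. By connectedness, $\Gamma$ acts minimally on $\hat\X$.

After squaring a loxodromic element and conjugating $\Gamma$, we have $\gamma=\Diag(\mu_1,\mu_2,\mu_3)\in\Gamma$ with $\mu_1>\mu_2>\mu_3>0$. Choose $h\in\Gamma$ sending $(\R_+e_1,\R_+e_3^*)$ close to $(\R_+e_1,-\R_+e_3^*)$, so that
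$h_{11}>0$ and $(h^{-1})_{33}<0$. As $k\to\infty$, the matrices $\mu_1^{-k}h\gamma^k$ and $\mu_3^k(h\gamma^k)^{-1}$ converge to matrices of rank one, with traces $h_{11}$ and $(h^{-1})_{33}$.
For large $k$, the element $h\gamma^k$ thus has a simple positive eigenvalue of strictly largest modulus, and a simple negative eigenvalue of strictly smallest modulus. It is loxodromic and twisted.
\end{proof}

Conjugating $\Gamma$, we assume from now on that the element $g$ of subsection \ref{sub-proofA} lies in $\Gamma$. We use the associated objects $z$, $K$, $T$, $Y$, $Y_2$ and $Q$.

\subsection{A simple handle}

We say that a compact flag manifold, possibly with boundary, is \emph{built over $\Gamma$} if it is cut by closed surfaces into pieces, each given with a flag morphism to $\X$, in such a way that the morphism
on one side of a cutting surface continues across it as the morphism on the other side composed with an element of $\Gamma$. The holonomy group of the developing map extending one of these morphisms is then contained in $\Gamma$.

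\begin{lemma}\label{lem-handle}
There is a simple flag manifold $R$ built over $\Gamma$, with exactly two boundary components $\partial_1R$ and $\partial_2R$. These lie in the same connected piece, whose flag morphism $\iota$ sends a collar of each of them
diffeomorphically onto a collar of $\partial T$ in $T$.
\end{lemma}

\begin{proof}
Let $W$ be obtained from $Y_2$ by gluing $\partial H^-$ to $g\partial H^+$ with $g^2$. It is a double covering of $Q$, hence is simple, and its boundary is $\partial K\cup g\partial K$.
By Lemma \ref{lem-contraction}, choose $h\in\Gamma$ with $hT\subset\Int gK$. Let $Q'$ be the union of $gK\setminus\Int hT$ and of a copy of $Q$ glued in place of $hT$. By Lemma \ref{lem-tubes}, $Q'$ is $Q$ with a collar added. The union $W'$ of $W$ and $Q'$ along $g\partial K$ is
built over $\Gamma$, has boundary $\partial K=\partial T$, and is simple by Lemma \ref{lem-gluing}. We construct $R$ as a double covering of $W'$.

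By Lemma \ref{lem-curves}, there is a class $\xi\in H^1(\Omega;\Z/2)=H^1(\Sigma;\Z/2)$ with
\[
\xi(b_-)=1,\qquad\xi(a_+)=\xi(a_-)=\xi(b_+)=0.
\]
The element $g^2$ belongs to the connected group of positive diagonal matrices, which preserves $\Omega$. It thus fixes $\xi$ and lifts to the associated double covering of $\Omega$.
Restricting this covering to $Y_2$, and gluing with a lift of $g^2$, gives a double covering of $W$.

Let $w\in H^1(\X;\Z/2)$ be the class of the pull-back of $\Sn{2}\to\RP$ by $x\mapsto p_x$. It vanishes on the circles $\Ca(p)$ and not on the circles $\Cb(D)$. Since $\mathrm{SL}_3(\R)$ acts on this covering, its
restrictions to the pieces of $Q'$ glue into a double covering of $Q'$.

We have $\varepsilon(z)=\eta(z)=1$ and $\varepsilon(gz)=\eta(gz)=-1$. By Lemma \ref{lem-curves}, $\xi$ vanishes on $B(z)$ and agrees with $w$ on $B(gz)$. By Lemma \ref{lem-tubes}, it then vanishes on $K$ and agrees with $w$ on $gK$.
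Our two coverings are therefore isomorphic above $g\partial K$, and glue into a double covering $R$ of $W'$ which is trivial above $\partial K$.

The class $\xi$ is non-zero on the handlebody $gK$, hence on its boundary. So the covering of $Y_2$ is connected, and so is $R$. This covering of $Y_2$ is the required piece, with $\iota$ its projection to $Y_2\subset T$. Finally, $R$ is simple as a finite covering of $W'$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thmD}}

Let $s_1,\dots,s_m$ be non-trivial elements generating $\Gamma$. If $s\in\G$ is non-trivial, some vector $v$ is not an eigenvector of $s$, and some linear form vanishes on $v$ but not on $sv$. The same holds for $s^{-1}$. As $\X$ is a connected real-analytic manifold,
the flags $y$ transverse to $sy$ form an open dense set. We can thus choose flags $y_0,\dots,y_m$ such that
\[
y_0,\ y_1,\dots,y_m,\ s_1y_1,\dots,s_my_m
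\]
are pairwise transverse. By Lemma \ref{lem-contraction}, there are a tube $K_0$ around $B(y_0)$ and elements $h_j\in\Gamma$ such that the $2m+1$ tubes $K_0$, $h_jT$, $s_jh_jT$ are pairwise disjoint.

Let $E$ be the block of the $2m$ tubes $h_jT$ and $s_jh_jT$. For each $j$ take a copy $R_j$ of $R$. Glue $\partial_1R_j$ to $h_j\partial T$ by $h_j\circ\iota$, and $\partial_2R_j$ to $s_jh_j\partial T$ by $s_jh_j\circ\iota$.
The result is a closed flag manifold $M$ built over $\Gamma$. Since $E$ is admissible and the $R_j$ are simple, $M$ is hyperbolic by Lemma \ref{lem-gluing}.

Consider the developing map extending the inclusion of $E$ in $\X$. Its holonomy group is contained in $\Gamma$. Take a loop which leaves $E$ through $\partial_1R_j$, stays in the piece on which $\iota$ is defined, and returns to $E$ through $\partial_2R_j$. Along this loop,
the inclusion of $E$ continues as $h_j\circ\iota$, and then as the inclusion of $E$ composed with $s_j^{-1}$. So the holonomy group contains every $s_j$, and equals $\Gamma$.

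The image of the developing map is open, non-empty and $\Gamma$-invariant, so it is all of $\X$ by minimality. We conclude as in \cite[\S 2.4]{FMM}. If $M$ were virtually Kleinian, its developing map would be a covering of $\X$. Since $\pi_1(\X)$ is finite,
the universal cover of $M$ would be compact. This is impossible, because $\pi_1(M)$ surjects onto the infinite group $\Gamma$.

Finally, let $B_M=B(y_0)\subset E$. Its exterior is the union of the $R_j$ and of the block $E\setminus\Int K_0$. By Lemma \ref{lem-gluing} it is admissible, and any essential annulus in it would be isotopic to an essential annulus of this block with both ends
on $\partial K_0$. Theorem \ref{thm-blocks} excludes this, so the exterior of $B_M$ is simple. A flag surgery $S$ of $M$ and $N$ along $B_M$ and $B_N$ is therefore hyperbolic whenever the exterior of $B_N$ is admissible.

For arbitrary $N$, the loops above can be chosen in $M\setminus B_M$, hence in the exterior of $B_M$. The holonomy group of $S$ thus contains $\Gamma$. As for $M$, it follows that the developing map of $S$ is surjective and that
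$S$ is not virtually Kleinian. \qed

\end{document}
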